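\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}

\title[Monic multiples and collinear self-affine sets]
{Monic multiples and a dimension-free connectedness bound
for collinear self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T\subset\mathbb R^d$ be the self-affine set generated by an
expanding matrix $A$ and the $n$ collinear digits $0,v,\ldots,(n-1)v$.
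The height reducing conjecture of Kirat, Lau, and Rao, known for
$d\le4$, predicts that $T$ is connected when $A$ is integral and
$n=|\det A|$. We prove that $T$ is connected whenever
$n\ge\frac{451}{450}|\det A|$, for every real expanding matrix in every
dimension. No factor below $1$ is possible. Algebraically, every nonzero
real polynomial $f$ can be multiplied by a monic integer polynomial so
that the product has height less than $\frac{451}{450}$ times the Mahler
measure of $f$. Hence an expanding integer polynomial with constant term
$\pm q$ satisfies the conjecture with the bound $q-1$ replaced by
$q-1+\lceil q/450\rceil$. For $q\le450$, the least height of its monic
multiples is exactly $q$. The exact conjecture remains open. The proof
converts Jensen's bound for the first digit of an overlap into a linear
identity, and shows that all translates of the resulting constraint can
be imposed at a small cost in volume.
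\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be a real $d\times d$ matrix that is \emph{expanding}, meaning
that all its eigenvalues have modulus greater than $1$. For a nonzero
vector $v\in\R^d$ and an integer $n\ge2$, the maps
$x\mapsto A^{-1}(x+iv)$, $0\le i<n$, have the attractor
\begin{equation}\label{eq:attractor}
 T=T(A,v,n)=\Bigl\{\sum_{j\ge1}t_jA^{-j}v:
 t_j\in\{0,1,\ldots,n-1\}\Bigr\}.
\end{equation}
Its first-level pieces $T_i=A^{-1}(T+iv)$ are evenly spaced translates of
one another. If $A$ is integral, $v$ is a cyclic vector, and
$n=|\det A|$, then $T$ is a self-affine tile. Whether all these tiles are
connected is a problem that goes back to Kirat and Lau~\cite{KL}. More
generally, we ask how many digits force $T$ to be connected.

\begin{theorem}[Dimension-free connectedness]\label{thm:main}
Let $A$ be a real expanding matrix of any size. If
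\[
 n\ge\tfrac{451}{450}\,|\det A|,
\]
then neighboring first-level pieces of $T(A,v,n)$ intersect, and
$T(A,v,n)$ is a locally connected continuum.
\end{theorem}

In no dimension can the factor be replaced by a number below $1$. Indeed,
let $A$ be the companion matrix of $x^d-\Delta$, with $\Delta>1$, and let
$v$ be cyclic. Then $T$ is a linear image of the product of $d$ copies of
$\{\sum_jt_j\Delta^{-j}:t_j\in\{0,\ldots,n-1\}\}$ under an invertible
map, and this is a Cantor set when $n<\Delta=|\det A|$.

Kirat and Lau approached the problem through polynomials. A nonconstant
monic integer polynomial $f$ is \emph{expanding} if all its roots lie
outside the closed unit disk. With $q=|f(0)|$, it has the \emph{height
reducing property} if it divides an integer polynomial
\begin{equation}\label{eq:hrp}
 x^m+a_{m-1}x^{m-1}+\cdots+a_1x\pm q
\end{equation}
in which $|a_i|\le q-1$ for all $i$. This property of the characteristic
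polynomial makes the tile connected, and Kirat, Lau, and Rao~\cite{KLR}
conjectured that every expanding polynomial has it. It was proved in
degree two in~\cite{KL}, in degree three in~\cite{KLR}, and in degree
four by Akiyama and Gjini~\cite{AG}. He, Kirat, and Lau~\cite{HKL} gave
an algorithm that tests an individual polynomial; see~\cite{DLN} for a
recent account. For planar integer matrices, other alphabet sizes are
treated in~\cite{LL,LLX}. The binary case is known in every dimension:
two-digit tiles are connected by Hacon, Saldanha, and Veerman~\cite{HSV},
and Shmerkin and Solomyak prove connectedness for $n=2$ and every real
expanding $A$ with $|\det A|\le2$~\cite[Lemma~2.3]{SS}.

Our second result is the algebraic counterpart of Theorem~\ref{thm:main}.
The \emph{height} $H(f)$ of a polynomial is the largest modulus of its
coefficients. The \emph{Mahler measure} of $f=a\prod(x-\alpha)$ is
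$M(f)=|a|\prod\max\{1,|\alpha|\}$. Thus $M(f)=q$ for an expanding
polynomial.

\begin{theorem}[Monic multipliers]\label{thm:monic}
For every nonzero $f\in\R[x]$ there is a monic $G\in\Z[x]$ such that
\[
 H(fG)<\tfrac{451}{450}\,M(f).
\]
\end{theorem}

Repeated roots and roots on the unit circle are allowed. For example,
$(x-2)^d$ has height at least $3^d/(d+1)$, but it divides a monic integer
polynomial of height less than $1.003\cdot2^d$. No nonzero integer
multiple has height below $2^d$.

\begin{corollary}[Height reduction in every degree]\label{cor:hrp}
Every expanding polynomial $f$ with $|f(0)|=q$ divides an integer
polynomial of the form \eqref{eq:hrp} with
\[
 |a_i|\le q-1+\lceil q/450\rceil\qquad(0<i<m).
\]
If $q\le450$, the least height of a monic integer multiple of $f$ is
exactly $q$.
\end{corollary}

These results fall short of the exact conjecture by the term
$\lceil q/450\rceil$. For an integer matrix with $|\det A|\le450$,
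Theorem~\ref{thm:main} uses one digit more than the tile has.

The proof has two parts. Analytically, a Blaschke product expresses the
leading coefficient of a multiple of $f$ as a linear form in all its
coefficients, of Euclidean norm at most $1/M(f)$. Geometrically, we relax
the digits to a real cube and keep the points at which every translate of
this form is small. The loss in volume is about two parts in a thousand
per coordinate, whatever $f$ may be. A pigeonhole argument in the
remaining set then produces an overlap whose first digit is $\pm1$. Equal
spacing replicates this contact along the whole row of pieces.

\subsection*{Relation to other work}
Our starting point is Espigul\'e's work on planar collinear
dendrites~\cite{Espigule}. There the first digit of an overlap expansion
determines which pairs of pieces meet, and Jensen's formula with
Parseval's identity bounds that digit, even when the other digits are
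relaxed to real numbers. That estimate builds on Beaucoup, Borwein, Boyd,
and Pinner~\cite{BBBP}. We use the same principle to construct contacts;
Remark~\ref{rem:jensen} explains the change that is needed. In the plane,
Bousch's crossing argument~\cite{Bousch} turns any contact into a contact
between neighbors. The bound on the first digit replaces that argument in
higher dimensions.

Integer multiples of height at most $M(f)$ are classical consequences of
the pigeonhole principle; see Garsia~\cite{Garsia}, Bombieri and
Vaaler~\cite{BV}, and~\cite{KLR}. When $M(f)<2$ they are automatically
monic up to sign, but in general they need not be. For monic multiples,
$f$ itself gives the bound $\binom d{\lfloor d/2\rfloor}M(f)$ when $f$ is
monic of degree $d$. We know of no earlier general bound that is
independent of $d$, either here or in Theorem~\ref{thm:main}.

The rearrangement in Section~\ref{sec:volume} is an instance of the
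peakedness comparison of Kanter~\cite{Kanter}, which Vaaler~\cite{Vaaler}
applied to sections of the cube. Imposing many linear constraints before
applying the pigeonhole principle is familiar from the partial coloring
method in discrepancy theory~\cite{Gluskin,Spencer}.

\section{Neighboring contacts and the first digit}\label{sec:digit}

We first recall the standard contact criterion; compare~\cite{KL} and
\cite[Section~2]{Espigule}. Subtracting digits in \eqref{eq:attractor}
gives
\begin{equation}\label{eq:difference}
 T-T=\Bigl\{\sum_{j\ge1}c_jA^{-j}v:c_j\in\Z,\ |c_j|\le n-1\Bigr\}.
\end{equation}

\begin{lemma}[Replicated contact]\label{lem:contact}
For $0\le i<i+k<n$, the pieces $T_i$ and $T_{i+k}$ intersect if and only
if $kv\in T-T$. If $v\in T-T$, then $T$ is a locally connected continuum.
\end{lemma}

\begin{proof}
The map $x\mapsto Ax-iv$ carries $T_i\cap T_{i+k}$ onto $T\cap(T+kv)$,
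which proves the first assertion. By Hata's theorem~\cite{Hata}, the
attractor of finitely many contractions is connected and locally
connected if the intersection graph of its first-level pieces is
connected. Our maps are contractions in a suitable norm. When $v\in T-T$,
the graph contains the path $T_0,T_1,\ldots,T_{n-1}$.
\end{proof}

We write $F_j$ for the coefficient of $x^j$ in a polynomial $F$, and
$\|F\|_2$ for the Euclidean norm of its coefficient vector. Fix a monic
$f\in\R[x]$ and put $M=M(f)$. Taking the roots $\alpha$ of $f$ with
multiplicity, define
\[
 B(z)=\prod_{|\alpha|>1}\frac{z-\alpha^{-1}}{1-\bar\alpha^{-1}z}
 =\sum_{j\ge0}b_jz^j,
\]
with $B=1$ if the product is empty. This function is holomorphic near the
closed unit disk and has modulus $1$ on the unit circle. Its coefficients
are real, since the roots are invariant under conjugation, and
\[
 |b_0|=1/M,\qquad \sum_{j\ge0}b_j^2=1.
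\]
Consequently each of the linear forms
\begin{equation}\label{eq:forms}
 \ell_m(F)=\sum_{j=0}^mb_jF_{m-j}\qquad(m\ge0)
\end{equation}
is nonzero and satisfies $|\ell_m(F)|\le\|F\|_2$.

\begin{lemma}[First-digit identity]\label{lem:identity}
If $F\in\R[x]$ is a nonzero multiple of $f$ of degree $m$, then
\[
 |\ell_m(F)|=M\,|F_m|.
\]
\end{lemma}

\begin{proof}
The reversed polynomial $F^*(z)=z^mF(1/z)=\sum_{j=0}^mF_{m-j}z^j$
vanishes at every zero of $B$, with at least the same multiplicity. Thus
$F^*/B$ is holomorphic near the closed unit disk. Since $\overline B=1/B$
on the circle, Parseval's identity and the mean value property give
\[
 \ell_m(F)=\frac1{2\pi}\int_0^{2\pi}
 F^*(e^{i\theta})\overline{B(e^{i\theta})}\,d\theta
 =\frac{F^*(0)}{B(0)}=\frac{F_m}{b_0}.\qedhere
\]
\end{proof}

\begin{remark}[Comparison with Jensen's formula]\label{rem:jensen}
For the same $F$, Jensen's formula and Parseval's identity give
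\[
 M|F_m|\le\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}
 \log|F(e^{i\theta})|\,d\theta\Bigr)\le\|F\|_2.
\]
At fixed height, the right side can grow like $\sqrt m$.
In~\cite[Lemma~4.1]{Espigule} the estimate is applied on a smaller
circle. This loses a fixed factor for each zero, which is harmless for
the three zeros used there but not for arbitrarily many.
Lemma~\ref{lem:identity} shows that only one component of the coefficient
vector is responsible for the inequality. For independent centered
digits, the variance of that component is bounded independently of $m$
and of the number of zeros.
\end{remark}

\section{The restricted digit cube}\label{sec:volume}

A pigeonhole argument does not specify the degree of the polynomial it
produces. We must therefore bound all the forms \eqref{eq:forms} at once.
For an integer $r\ge1$, put
\[
 \gamma_r=\Gamma\Bigl(1+\frac1{2r}\Bigr)^{2r}\,\frac{(2r-1)!!}{12^r},
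 \qquad (2r-1)!!=1\cdot3\cdots(2r-1).
\]

\begin{lemma}[Cost of linear constraints]\label{lem:volume}
Let $s,t>0$, and let $\ell_0,\ldots,\ell_{N-1}$ be nonzero linear forms
on $\R^N$ of Euclidean norm at most $1$. For every integer $r\ge1$, the
set
\[
 X=\bigl\{x\in(-s/2,s/2)^N:|\ell_m(x)|<t\text{ for }0\le m<N\bigr\}
\]
satisfies
\[
 \vol X\ge s^N\exp\bigl(-N\gamma_r(s/t)^{2r}\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q=(-s/2,s/2)^N$, let $\chi$ be the indicator function of $(-t,t)$,
and set
\[
 \psi(y)=\exp\bigl(-(cy)^{2r}\bigr),\qquad
 c=\frac1t\,\Gamma\Bigl(1+\frac1{2r}\Bigr).
\]
Both $\chi$ and $\psi$ are even and log-concave, take values in $[0,1]$,
and have integral $2t$.

Suppose that $w\ge0$ is an even, bounded, log-concave function on $\R^N$
with bounded support, and that $\ell$ is a nonzero linear form. By
Pr\'ekopa's theorem~\cite{Prekopa}, marginals of log-concave functions
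are log-concave. Hence the image of the measure $w(x)\,dx$ under $\ell$
has an even log-concave density $h$, which is therefore nonincreasing in
$|y|$. The functions $\chi-\psi$ and $h-h(t)$ are both nonnegative for
$|y|<t$ and both nonpositive for $|y|>t$. Since $\chi-\psi$ has integral
zero,
\begin{equation}\label{eq:swap}
 \int_{\R^N}w\cdot(\chi\circ\ell-\psi\circ\ell)
 =\int_\R\bigl(\chi(y)-\psi(y)\bigr)\bigl(h(y)-h(t)\bigr)\,dy\ge0.
\end{equation}

In $\vol X=\int_Q\prod_m\chi(\ell_m(x))\,dx$, replace the factors $\chi$
by $\psi$ one at a time. At each step \eqref{eq:swap} applies, with $w$
the product of the indicator function of $Q$ and the other $N-1$ factors.
Writing $\E$ for the average over $Q$ and using convexity of the
exponential, we obtain
\begin{equation}\label{eq:soft}
 \vol X\ge s^N\,\E\prod_m\psi(\ell_m(x))
 \ge s^N\exp\Bigl(-c^{2r}\sum_m\E\,\ell_m(x)^{2r}\Bigr).
\end{equation}

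The coordinates $x_i$ are independent, and their odd moments vanish.
Since $3^j\le(2j+1)!!$, their even moments satisfy
\[
 \E\,x_i^{2j}=\frac{(s/2)^{2j}}{2j+1}
 \le(2j-1)!!\Bigl(\frac{s^2}{12}\Bigr)^j\qquad(j\ge1).
\]
The right side is the corresponding moment of a centered Gaussian
variable of variance $s^2/12$. In the expansion of $\ell_m(x)^{2r}$, only
monomials with all exponents even contribute to the average, and their
coefficients are nonnegative. The average therefore does not decrease
when the $x_i$ are replaced by independent Gaussians of this variance.
As $\ell_m$ has norm at most $1$, this gives
$\E\,\ell_m(x)^{2r}\le(2r-1)!!\,(s^2/12)^r$. Substitution in
\eqref{eq:soft} finishes the proof.
\end{proof}

We shall mainly use $r=6$. The Weierstrass product for $\Gamma$, together
with $u-\log(1+u)\le u^2/2$ for $u\ge0$, gives
\[
 \log\Gamma(1+y)\le-0.5772\,y+\frac{\pi^2}{12}y^2\qquad(y\ge0).
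\]
Thus $\Gamma(13/12)^{12}<e^{-0.5086}<0.602$, and
\begin{equation}\label{eq:gamma}
 \gamma_6<0.602\cdot\frac{10395}{2985984}<0.0021.
\end{equation}

\section{The uniform height and connectedness bounds}\label{sec:proofs}

Let $f\in\R[x]$ be monic of degree $d\ge1$, with $M=M(f)$. Identify the
real polynomials of degree less than $N$ with $\R^N$, and write
$\rho(F)\in\R^d$ for the remainder of $F$ on division by $f$. The
following count is the usual source of the Mahler measure in pigeonhole
arguments.

\begin{lemma}[Covering the remainders]\label{lem:cover}
For $s,\varepsilon>0$ there is a constant $C=C(f,s,\varepsilon)$ such
that, for every $N\ge1$, the set
$\{\rho(F):F\in\R^N,\ H(F)\le s\}$ is covered by at most $CN^{d^2}M^N$
Euclidean balls of diameter $\varepsilon$.
\end{lemma}

\begin{proof}
Let $S$ be multiplication by $x$ on $\R[x]/(f)\cong\R^d$. Its
characteristic polynomial is $f$. Decompose $\R^d$ into real
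$S$-invariant subspaces $V_\lambda$, on which all eigenvalues have
modulus $\lambda$. By the Jordan form, the restriction of $S^j$ to
$V_\lambda$ has norm $O(N^{d-1}\max\{1,\lambda\}^N)$ for $0\le j<N$.
Since $\rho(F)=\sum_{j<N}F_jS^j1$, the component of $\rho(F)$ in
$V_\lambda$ has norm $O(N^d\max\{1,\lambda\}^N)$. A sufficiently fine
grid adapted to the decomposition thus needs
\[
 O\Bigl(\prod_\lambda
 \bigl(N^d\max\{1,\lambda\}^N\bigr)^{\dim V_\lambda}\Bigr)
 =O(N^{d^2}M^N)
\]
cells. The implied constants depend only on $f$, $s$, and $\varepsilon$.
\end{proof}

\begin{proposition}[Exact and approximate multiples]\label{prop:multiples}
Suppose that $s,t>0$ and an integer $r\ge1$ satisfy
\begin{equation}\label{eq:condition}
 \log(s/M)>\gamma_r(s/t)^{2r}.
\end{equation}
\begin{enumerate}
\item There is a nonzero $G\in\Z[x]$ with $H(fG)<s$ whose leading
coefficient has modulus less than $2t/M$.
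\item For each $0<\varepsilon<1$ there is a nonzero $F\in\Z[x]$ with
$H(F)<s$ and $\|\rho(F)\|_2\le\varepsilon$ whose leading coefficient has
modulus less than $(2t+\varepsilon)/M$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N>d$, let $X_N\subset\R^N$ be the set in Lemma~\ref{lem:volume}
associated with the forms \eqref{eq:forms}. That lemma and
\eqref{eq:condition} give
\begin{equation}\label{eq:excess}
 \frac{\vol X_N}{N^{d^2}M^N}\longrightarrow\infty\qquad(N\to\infty).
\end{equation}
Every $F\in X_N-X_N$ satisfies
\begin{equation}\label{eq:two-bounds}
 H(F)<s,\qquad |\ell_m(F)|<2t\quad(0\le m<N).
\end{equation}
We use Blichfeldt's principle: a measurable subset of Euclidean space of
volume greater than $1$ contains two distinct points whose difference has
integer coordinates.

For (1), write the elements of $\R^N$ as $fP+R$, with $P\in\R^{N-d}$ and
$R\in\R^d$. This change of variables preserves volume, because
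$1,x,\ldots,x^{d-1},f,xf,\ldots,x^{N-d-1}f$ are monic of consecutive
degrees. By Lemma~\ref{lem:cover}, the set $\rho(X_N)$ has volume
$O(N^{d^2}M^N)$. For large $N$, Fubini's theorem and \eqref{eq:excess}
therefore provide an $R$ such that
\[
 \vol\{P\in\R^{N-d}:fP+R\in X_N\}>1.
\]
Two points of this set differ by a nonzero $G\in\Z[x]$, and
$fG\in X_N-X_N$. The polynomials $G$ and $fG$ have the same leading
coefficient. Apply Lemma~\ref{lem:identity} and \eqref{eq:two-bounds}
with $m=\deg(fG)$.

For (2), cover $\rho(X_N)$ by the balls of Lemma~\ref{lem:cover}. For
large $N$, the preimage in $X_N$ of one of these balls has volume greater
than $1$, by \eqref{eq:excess}. Hence there is a nonzero integer
polynomial $F\in X_N-X_N$ whose remainder $R=\rho(F)$ satisfies
$\|R\|_2\le\varepsilon$. Its degree $m$ is at least $d$, since otherwise
$F=R$ would have norm less than $1$. Thus $F-R$ is a multiple of $f$ with
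degree $m$ and leading coefficient $F_m$. Lemma~\ref{lem:identity} yields
\[
 M|F_m|=|\ell_m(F-R)|\le|\ell_m(F)|+\|R\|_2<2t+\varepsilon.\qedhere
\]
\end{proof}

We apply the proposition with
\begin{equation}\label{eq:choice}
 s=\tfrac{451}{450}M,\qquad t=0.999\,M,\qquad r=6.
\end{equation}
Here $s/t<1.00323$, so $(s/t)^{12}<e^{0.039}<1.04$. By \eqref{eq:gamma},
\[
 \gamma_6(s/t)^{12}<0.002184<\frac1{451}<\log\frac{451}{450},
\]
which verifies \eqref{eq:condition}.

\begin{proof}[Proof of Theorem~\ref{thm:monic}]
If $f$ is constant, take $G=1$. Otherwise we may assume that $f$ is
monic, since both sides of the inequality scale in the same way. With
\eqref{eq:choice}, Proposition~\ref{prop:multiples}(1) gives a nonzero
$G\in\Z[x]$ with $H(fG)<\frac{451}{450}M$ and leading coefficient of
modulus less than $2$. One of $\pm G$ is monic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hrp}]
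Take $G$ from Theorem~\ref{thm:monic}, and divide it by a power of $x$ so
that $G(0)\ne0$. The height of $fG$ is an integer less than $q+q/450$,
hence at most $q-1+\lceil q/450\rceil$. The constant term is a nonzero
multiple of $q$ of modulus less than $2q$, so it equals $\pm q$.
Conversely, the lowest nonzero coefficient of any nonzero integer
multiple of $f$ is divisible by $q$. Such a multiple has height at least
$q$, which matches the upper bound when $q\le450$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the characteristic polynomial of $A$. Then $M=|\det A|>1$, and
$s\le n$ in \eqref{eq:choice}. Fix $0<\varepsilon<0.002$, and take $F$
from Proposition~\ref{prop:multiples}(2). Its height is at most $n-1$.
Since $2t+\varepsilon<2M$, we may assume after a change of sign that $F$
is monic. Put $m=\deg F$ and $R=\rho(F)$. The Cayley--Hamilton theorem
gives $F(A)=R(A)$, whence
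\[
 v-\sum_{j=1}^m(-F_{m-j})A^{-j}v=A^{-m}R(A)v.
\]
The sum on the left lies in $T-T$, by \eqref{eq:difference}. The powers
$A^{-m}$ are uniformly bounded, $\deg R<d$, and
$\|R\|_2\le\varepsilon$. Thus the right side has norm at most
$C\varepsilon$, where $C$ depends only on $A$ and $v$. As $T-T$ is
compact and $\varepsilon$ can be arbitrarily small, $v\in T-T$.
Lemma~\ref{lem:contact} completes the proof.
\end{proof}

\section{Near the critical alphabet size}\label{sec:critical}

The excess over $M(f)$ decreases very quickly if a slightly larger first
digit is permitted.

\begin{proposition}[Increasing the first digit]\label{prop:tradeoff}
For every nonzero $f\in\R[x]$ and every integer $k\ge1$, there is a
$G\in\Z[x]$ with leading coefficient in $\{1,\ldots,k\}$ and
\[
 H(fG)<\bigl(1+2^{-(k+1)^2}\bigr)M(f).
\]
In particular, every expanding polynomial with constant term $\pm q$ has
an integer multiple of height exactly $q$ whose leading coefficient is
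positive and at most $\sqrt{\log_2q}$.
\end{proposition}

\begin{proof}
As before, assume that $f$ is monic and nonconstant. Put $r=(k+1)^2\ge4$,
$\delta=2^{-r}$, $s=(1+\delta)M$, and $t=(k+1)M/2$. We have $\Gamma\le1$
on $[1,2]$, and $(2r-1)!!\le r^r$ by the arithmetic--geometric mean
inequality. Hence
\[
 \gamma_r(s/t)^{2r}\le\Bigl(\frac{(1+\delta)^2}3\Bigr)^r
 <\Bigl(\frac25\Bigr)^r<\frac\delta2<\log(1+\delta).
\]
Proposition~\ref{prop:multiples}(1) gives the first assertion. For the
second, take $k=\lfloor\sqrt{\log_2q}\rfloor$, which is positive because
$q\ge2$. Then $\delta q<1$, so $H(fG)\le q$. The reverse inequality was
noted in the proof of Corollary~\ref{cor:hrp}.
\end{proof}

No restriction of the cube is needed when the eigenvalues alone exclude
first digits larger than $1$. This gives an elementary criterion that
includes the critical size $n=|\det A|$.

\begin{proposition}[Dominant eigenvalues]\label{prop:dominant}
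Let $v$ be a cyclic vector for the real expanding matrix $A$, and let
$n\ge|\det A|$. If the eigenvalues $\alpha$ of $A$, counted with
multiplicity, satisfy
\[
 \prod_{|\alpha|>2}(|\alpha|-1)>\frac{n-1}2,
\]
then $T(A,v,n)$ is connected.
\end{proposition}

\begin{proof}
We first use the usual volume argument, as
in~\cite[Lemma~2.1]{Espigule}. Choose a norm in which
$\|A^{-1}\|=\theta<1$, and let $O_\varepsilon$ be the open
$\varepsilon$-neighborhood of $T$. If the pieces $T_i$ were pairwise
disjoint, then for small $\varepsilon$ the sets
$A^{-1}(O_\varepsilon+iv)$ would be disjoint subsets of
$O_{\theta\varepsilon}$. Since
$\vol O_{\theta\varepsilon}<\vol O_\varepsilon$, this would force
$n<|\det A|$. Thus $kv\in T-T$ for some $1\le k\le n-1$.

By \eqref{eq:difference}, there is a power series
$\Phi(z)=\sum_{i\ge0}\Phi_iz^i$ with $\Phi_0=k$, all $|\Phi_i|\le n-1$,
and $\Phi(A^{-1})v=0$. Because $v$ is cyclic, $\Phi(A^{-1})=0$ and each
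eigenvalue $\alpha$ has a single Jordan block. Hence $\Phi$ vanishes at
$1/\alpha$ to order at least the multiplicity of $\alpha$. The $j$th
coefficient of $\Phi(z)/(1-\alpha z)$ is
\[
 \sum_{i\le j}\Phi_i\alpha^{j-i}=-\sum_{i>j}\Phi_i\alpha^{j-i}.
\]
This division preserves the constant term and divides the bound on the
coefficients by $|\alpha|-1$. Repeating it for all eigenvalues of modulus
greater than $2$ gives $k<2$. Now apply Lemma~\ref{lem:contact}.
\end{proof}

For instance, a collinear tile with $q$ digits is connected, in any
dimension, if its matrix has an eigenvalue of modulus greater than
$(q+1)/2$.

\section{Further questions}

The height reducing conjecture, and the connectedness of all collinear
tiles in dimensions $d\ge5$, remain open. At $s=M$, the volume of the
digit cube agrees up to a polynomial factor with the count in
Lemma~\ref{lem:cover}, so our argument cannot absorb any exponential loss
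in volume. A better choice of $\psi$ would improve the constant
$451/450$, but would not remove this difficulty.

The best dimension-free constants in Theorems~\ref{thm:main}
and~\ref{thm:monic} both lie between $1$ and $451/450$. It would be
interesting to know whether they equal $1$. In particular, does every
nonzero real polynomial $f$ admit, for each $\varepsilon>0$, a monic
$G\in\Z[x]$ with $H(fG)<(1+\varepsilon)M(f)$? By
Proposition~\ref{prop:tradeoff}, this height is attainable with a leading
coefficient $O(\sqrt{\log(1/\varepsilon)})$ as $\varepsilon\to0$,
uniformly in $f$.

\begin{thebibliography}{99}

\bibitem{AG} S.~Akiyama and N.~Gjini,
\emph{Connectedness of number theoretic tilings},
Discrete Math. Theor. Comput. Sci. \textbf{7} (2005), 269--312.

\bibitem{BBBP} F.~Beaucoup, P.~Borwein, D.~W.~Boyd, and C.~Pinner,
\emph{Power series with restricted coefficients and a root on a given
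ray}, Math. Comp. \textbf{67} (1998), 715--736.

\bibitem{BV} E.~Bombieri and J.~D.~Vaaler,
\emph{Polynomials with low height and prescribed vanishing},
in Analytic Number Theory and Diophantine Problems,
Progr. Math. \textbf{70}, Birkh\"auser, 1987, 53--73.

\bibitem{Bousch} T.~Bousch,
\emph{Sur quelques probl\`emes de dynamique holomorphe},
Ph.D. thesis, Universit\'e Paris-Sud, Orsay, 1992.

\bibitem{DLN} G.~Deng, C.~Liu, and S.-M.~Ngai,
\emph{A class of self-affine tiles in $\mathbb R^d$ that are
$d$-dimensional tame balls}, arXiv:2209.03008.

\bibitem{Espigule} B.~Espigul\'e,
\emph{Contact multiplicity and a sharp six-map bound for collinear
self-similar dendrites}, arXiv preprint, November 2026.

\bibitem{Garsia} A.~M.~Garsia,
\emph{Arithmetic properties of Bernoulli convolutions},
Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{Gluskin} E.~D.~Gluskin,
\emph{Extremal properties of orthogonal parallelepipeds and their
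applications to the geometry of Banach spaces},
Math. USSR-Sb. \textbf{64} (1989), 85--96.

\bibitem{HSV} D.~Hacon, N.~C.~Saldanha, and J.~J.~P.~Veerman,
\emph{Remarks on self-affine tilings},
Experiment. Math. \textbf{3} (1994), 317--327.

\bibitem{Hata} M.~Hata,
\emph{On the structure of self-similar sets},
Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem{HKL} X.-G.~He, I.~Kirat, and K.-S.~Lau,
\emph{Height reducing property of polynomials and self-affine tiles},
Geom. Dedicata \textbf{152} (2011), 153--164.

\bibitem{Kanter} M.~Kanter,
\emph{Unimodality and dominance for symmetric random vectors},
Trans. Amer. Math. Soc. \textbf{229} (1977), 65--85.

\bibitem{KL} I.~Kirat and K.-S.~Lau,
\emph{On the connectedness of self-affine tiles},
J. London Math. Soc. (2) \textbf{62} (2000), 291--304.

\bibitem{KLR} I.~Kirat, K.-S.~Lau, and H.~Rao,
\emph{Expanding polynomials and connectedness of self-affine tiles},
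Discrete Comput. Geom. \textbf{31} (2004), 275--286.

\bibitem{LL} K.-S.~Leung and J.~J.~Luo,
\emph{A characterization of connected self-affine fractals arising from
collinear digits}, arXiv:1610.07029.

\bibitem{LLX} J.-C.~Liu, J.~J.~Luo, and H.-W.~Xie,
\emph{On the connectedness of planar self-affine sets},
Chaos Solitons Fractals \textbf{69} (2014), 107--116.

\bibitem{Prekopa} A.~Pr\'ekopa,
\emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{SS} P.~Shmerkin and B.~Solomyak,
\emph{Zeros of $\{-1,0,1\}$ power series and connectedness loci for
self-affine sets}, Experiment. Math. \textbf{15} (2006), 499--511.

\bibitem{Spencer} J.~Spencer,
\emph{Six standard deviations suffice},
Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem{Vaaler} J.~D.~Vaaler,
\emph{A geometric inequality with applications to linear forms},
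Pacific J. Math. \textbf{83} (1979), 543--553.

\end{thebibliography}
\end{document}
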